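\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,indentfirst}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\bf On pseudo-effective thresholds and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\pagestyle{headings}
\begin{abstract}
We give a short proof of Di Cerbo's theorem that pseudo-effective thresholds satisfy the ACC.
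The cone over a Mori fiber space shows that they are log canonical thresholds in one dimension higher.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Kodaira energy, introduced by Fujita in \cite{Fujita1} and \cite{Fujita2}, measures how much of a
polarization has to be added to a log canonical divisor before it acquires sections.

\begin{definition}
For a projective lc pair $(X,\Delta)$ and a big divisor $M$ on $X$, put
\[
\kappa\epsilon(X,\Delta,M):=-\inf\left\{t\in\qq_{\geq 0}\:|\:\kappa(K_X+\Delta+tM)\geq 0\right\}.
\]
\end{definition}

Fujita predicted that, for log smooth pairs of a given dimension, these numbers never accumulate from above.
Di Cerbo proved this in \cite{DC}, under the name of log spectrum conjecture.

\begin{theorem}[Di Cerbo]\label{spectrum}
Let $S^{ls}_n$ consist of the numbers $\kappa\epsilon(X,\Delta,M)$ with $X$ smooth and projective of
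dimension $n$, $\Delta$ a reduced simple normal crossing divisor and $M$ an ample Cartier divisor.
For every $x<0$ there is an $\epsilon>0$ such that $S^{ls}_n\cap(x,x+\epsilon)$ is finite.
\end{theorem}

He deduced it from a statement in which $X$ may be singular and $M$ need be neither nef nor big.
We keep his notation.

\begin{definition}
For a projective lc pair $(X,\Delta)$ and an $\rr$-divisor $M$ on $X$, the pseudo-effective threshold is
\[
\tau(X,\Delta;M):=\inf\left\{t\in\rr_{\geq 0}\:|\:K_X+\Delta+tM\text{ is pseudo-effective}\right\}.
\]
\end{definition}

\begin{definition}
Given $n\geq 1$, $I\subseteq[0,1]$ and $J\subseteq\rr$, we write $(X,\Delta;M)\in\D_n(I,J)$ if
\begin{enumerate}
\item $(X,\Delta)$ is a projective lc pair of dimension $n$ and $\Delta$ has coefficients in $I$,
\item $M$ is an effective $\rr$-divisor with coefficients in $J$,
\item there is a $t\geq 0$ such that $(X,\Delta+tM)$ is lc and $K_X+\Delta+tM$ is pseudo-effective.
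\end{enumerate}
The pseudo-effective thresholds of these triples form the set $\T_n(I,J)$.
\end{definition}

The purpose of this note is to give a simpler proof of the main theorem of \cite{DC}.

\begin{theorem}[Di Cerbo]\label{theo}
The set $\T_n(I,J)$ satisfies the ACC for every $n\geq 1$ and all DCC sets $I\subseteq[0,1]$ and $J\subseteq\rr$.
\end{theorem}

The argument in \cite{DC} builds on Proposition 8.7 in \cite{DHP} and Lemma 3.1 in \cite{Gongyo}.
For $x$ below the threshold $\tau$, one runs a $(K_X+\Delta+xM)$-MMP on a dlt model and restricts to a general
fiber $F$ of the resulting Mori fiber space. There $K_F+\Delta_F+\eta M_F\equiv 0$ for some $\eta\in(x,\tau]$.
The difficulty is that $(F,\Delta_F+\eta M_F)$ need not be lc. It is overcome by running a sequence of
programs with $x$ tending to $\tau$ and applying the ACC for log canonical thresholds of Hacon,
M$^{\text{c}}$Kernan and Xu \cite{HMX}. An induction on the dimension then leads to Picard number one, where
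a second theorem of \cite{HMX}, the global ACC for numerically trivial pairs, finishes the proof.
Han and Li \cite{HL1} later treated nef divisors $M$, under a bigness hypothesis, by means of the
results of Birkar and Zhang \cite{BZ} on generalized pairs. Their theorems contain Theorem \ref{spectrum},
but they do not cover the arbitrary effective divisors of Theorem \ref{theo}. The same difficulty
reappears in Section 3 of \cite{HL2}, where the non-lc case is handled separately, by extracting a divisor
and applying adjunction.

We keep the first step, the passage to a Mori fiber space, and replace everything after it by one observation:
there is no need to know whether the numerically trivial pair is lc. The cone over the Mori fiber space
ceases to be lc as soon as \emph{either} the pair ceases to be lc \emph{or} its log canonical divisor
becomes positive on the fibers. Neither has happened at $t=x$, and the second has happened at every $t>\tau$.
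So the cone has a log canonical threshold in $[x,\tau]$. This works for every $x\in[0,\tau)$ and uses no
chain condition, see Proposition \ref{key}.

Theorem \ref{theo} then follows from a single application of the ACC for log canonical thresholds.
The limiting argument, the induction, the appeal to the global ACC, dlt models and general fibers all drop out.
We also obtain a more precise conclusion: every positive element of $\T_n(I,J)$ \emph{is} a log canonical threshold
in dimension $n+1$, see Corollary \ref{inclusion}. Note that we quote the ACC for log canonical thresholds in
dimension $n+1$, and that its proof in \cite{HMX} goes through the global ACC in dimension $n$.
What we simplify is the deduction of Theorem \ref{theo} from \cite{HMX}, not \cite{HMX} itself.

The computation of discrepancies on a cone is classical, see Section 3.1 in \cite{Kollar}, and
Section 3 in \cite{Odaka} or Section 2.7 in \cite{HMQWZ} for cones over fibrations. The closest earlier use
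that we know is (11.5) in \cite{HMX}, where cones over numerically trivial lc pairs produce log
canonical thresholds. Our contribution is to take the cone before such a pair has been found.

\section{Preliminaries}

We work over $\mathbb{C}$. A subset of $\rr$ satisfies the ACC if it contains no strictly increasing infinite
sequence, and the DCC if it contains no strictly decreasing one. In a pair $(X,\Delta)$, the variety $X$ is normal,
$\Delta$ is an effective $\rr$-divisor and $K_X+\Delta$ is $\rr$-Cartier. Our terminology for singularities and for
the minimal model program is that of \cite{KM}. A birational contraction is a birational map whose inverse
contracts no divisor. Push-forward by a birational contraction of projective varieties preserves pseudo-effectivity.

\begin{definition}
For an lc pair $(X,\Delta)$, not necessarily projective, and an effective $\rr$-Cartier divisor $M\neq 0$, put
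\[
\lct(X,\Delta;M):=\sup\left\{t\geq 0\:|\:(X,\Delta+tM)\text{ is lc}\right\}.
\]
We denote by $\LCT_n(I,J)$ the set of these numbers when $\dim X=n$, $\Delta$ has coefficients in $I$ and $M$
has coefficients in $J$.
\end{definition}

Apart from textbook material, the proof of Theorem \ref{theo} quotes two results, both of which are also
used in \cite{DC}. They are Theorem 1.1 in \cite{HMX} and Corollary 1.3.3 in \cite{BCHM}.

\begin{theorem}[Hacon, M$^{\text{c}}$Kernan and Xu]\label{lct}
The set $\LCT_n(I,J)$ satisfies the ACC for every $n\geq 1$ and all DCC sets $I\subseteq[0,1]$ and $J\subseteq\rr$.
\end{theorem}

In \cite{HMX} the set $J$ consists of positive numbers. This makes no difference, since $M$ is effective.

\begin{theorem}[Birkar, Cascini, Hacon and M$^{\text{c}}$Kernan]\label{MMP}
If $(W,B)$ is a $\qq$-factorial projective klt pair and $K_W+B$ is not pseudo-effective, then some
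$(K_W+B)$-MMP $\phi:W\dashrightarrow Y$ ends with a Mori fiber space $f:Y\to Z$.
\end{theorem}

Here $\phi$ is a birational contraction, $Y$ is $\qq$-factorial and projective, $\dim Z<\dim Y$, and $f$ is the
contraction of a $(K_Y+\phi_*B)$-negative extremal ray. We write $\ell$ for a curve spanning that ray.
An $\rr$-divisor $D$ on $Y$ has the following two properties.
\begin{enumerate}
\item[(a)] If $D\cdot\ell=0$, then $D$ is $\rr$-linearly equivalent to the pull-back of an $\rr$-Cartier divisor on $Z$.
\item[(b)] If $D$ is pseudo-effective, then $D\cdot\ell\geq 0$.
\end{enumerate}
For Cartier divisors, (a) is part of the contraction theorem, Theorem 3.7 in \cite{KM}. It extends to
$\rr$-divisors because $D\cdot\ell=0$ is a rational linear condition on the coefficients.
Property (b) holds because the curves contracted by $f$ cover $Y$.

The usual perturbation allows coefficients equal to one in Theorem \ref{MMP}. We include it for completeness.

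\begin{lemma}\label{mfs}
Let $W$ be smooth and projective, and let $B$ have simple normal crossing support and coefficients in $[0,1]$.
If $K_W+B$ is not pseudo-effective, then there are a birational contraction $\phi:W\dashrightarrow Y$ and a
Mori fiber space $f:Y\to Z$ such that $(Y,\phi_*B)$ is lc and $(K_Y+\phi_*B)\cdot\ell<0$.
\end{lemma}

\begin{proof}
Let $A$ be a small positive multiple of a general very ample divisor, so that $(W,B+A)$ is lc and $K_W+B+A$ is not
pseudo-effective. For small $\epsilon>0$ the divisor $A+\epsilon B$ is ample, so there is an effective
$A'\sim_{\rr}A+\epsilon B$ with $(W,(1-\epsilon)B+A')$ klt. Apply Theorem \ref{MMP} to this pair.
The program is also a $(K_W+B+A)$-MMP. Hence $(Y,\phi_*(B+A))$ is lc and $(K_Y+\phi_*(B+A))\cdot\ell<0$.
Both properties persist when the effective divisor $\phi_*A$ is removed, the second by (b).
\end{proof}

\section{The ACC for pseudo-effective thresholds}

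We first determine which pairs on the cone over a Mori fiber space are lc. Theorem \ref{theo} comes next,
followed by Theorem \ref{spectrum} and two corollaries.

\begin{lemma}\label{cone}
Let $f:Y\to Z$ be a Mori fiber space with $\dim Y=n$. There are a normal variety $C$ of dimension $n+1$ and a
linear map $D\mapsto D_C$, from $\rr$-divisors on $Y$ to $\rr$-Cartier divisors on $C$, such that
\begin{enumerate}
\item distinct prime divisors are sent to distinct prime divisors,
\item for $B\geq 0$, $(C,B_C)$ is an lc pair if and only if $(Y,B)$ is lc and $(K_Y+B)\cdot\ell\leq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a very ample divisor $H$ on $Y$ and set
\[
V:=\Spec_Y\bigoplus_{m\geq 0}\oo_Y(mH),\qquad C:=\Spec_Z\bigoplus_{m\geq 0}f_*\oo_Y(mH).
\]
The projection $p:V\to Y$ is a line bundle, and its zero section $E\cong Y$ satisfies
\[
E\sim -p^*H,\qquad K_V+E\sim p^*K_Y.
\]
The natural $Z$-morphism $\mu:V\to C$ is proper and birational. It contracts $E$ onto the locus of vertices,
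a copy of $Z$, and it is an isomorphism elsewhere, see Section 8.8 in \cite{EGA}. The variety $C$ is normal because
$\mu_*\oo_V=\oo_C$, and $E$ is exceptional because $\dim Z<n$. Put $D_C:=\mu_*p^*D$. Then (1) is clear.

Write $d(D):=(D\cdot\ell)/(H\cdot\ell)$. By (a), the divisor
\[
p^*D+d(D)E\sim_{\rr}p^*\bigl(D-d(D)H\bigr)
\]
is $\rr$-linearly equivalent to a pull-back from $Z$, hence to a pull-back from $C$. Therefore its push-forward $D_C$
is $\rr$-Cartier and $\mu^*D_C=p^*D+d(D)E$. Take $D=K_Y+B$ and $d=d(K_Y+B)$. Since $p^*K_Y\sim K_V+E$,
we find that $K_C+B_C$ is $\rr$-Cartier and
\[
\mu^*(K_C+B_C)=K_V+p^*B+(1+d)E.
\]
Locally over $Y$, $(V,p^*B+(1+d)E)$ is the product of $(Y,B)$ and $(\mathbb{A}^1,(1+d)\{0\})$. So it is resolved by
the product of $\mathbb{A}^1$ with a log resolution of $(Y,B)$. The coefficients of the crepant pull-back
are those of the crepant pull-back of $(Y,B)$, together with $1+d$. They are all at most one exactly when $(Y,B)$
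is lc and $d\leq 0$.
\end{proof}

In the next statement the sets $I$ and $J$ are arbitrary.

\begin{proposition}\label{key}
If $\tau\in\T_n(I,J)$ and $0\leq x<\tau$, then the interval $[x,\tau]$ contains an element of $\LCT_{n+1}(I\cup\{1\},J)$.
\end{proposition}

\begin{proof}
Write $\tau=\tau(X,\Delta;M)$ with $(X,\Delta;M)\in\D_n(I,J)$. By definition $(X,\Delta+tM)$ is lc for some
$t\geq\tau>0$, so $M$ is $\rr$-Cartier and $(X,\Delta+\tau M)$ is lc. The divisor $K_X+\Delta+\tau M$ is
pseudo-effective, as this is a closed condition.

Let $g:W\to X$ be a projective log resolution of $(X,\Delta+M)$. Let $M_W:=g^{-1}_*M$, and let $\Delta_W$ be the sum of
$g^{-1}_*\Delta$ and the reduced exceptional divisor. Since $(X,\Delta+\tau M)$ is lc,
\[
K_W+\Delta_W+\tau M_W\geq g^*(K_X+\Delta+\tau M),
\]
so the left hand side is pseudo-effective. The divisor $K_W+\Delta_W+xM_W$ is not pseudo-effective, because its
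push-forward to $X$ is not.

Apply Lemma \ref{mfs} to $\Delta_W+xM_W$, and put $\Delta_Y:=\phi_*\Delta_W$ and $M_Y:=\phi_*M_W$. Then
$(Y,\Delta_Y+xM_Y)$ is lc and, using (b) for the second inequality,
\[
(K_Y+\Delta_Y+xM_Y)\cdot\ell\;<\;0\;\leq\;(K_Y+\Delta_Y+\tau M_Y)\cdot\ell.
\]
It follows that $(K_Y+\Delta_Y+tM_Y)\cdot\ell>0$ for all $t>\tau$.

Let $\Delta_C$ and $M_C$ be the divisors that Lemma \ref{cone} attaches to $\Delta_Y$ and $M_Y$.
By part (1) of that lemma, their coefficients lie in $I\cup\{1\}$ and in $J$ respectively. By part (2), the pair
$(C,\Delta_C+tM_C)$ is lc for $0\leq t\leq x$ and is not lc for $t>\tau$. Thus $x\leq\lct(C,\Delta_C;M_C)\leq\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
Suppose that $\tau_1<\tau_2<\cdots$ lie in $\T_n(I,J)$. By Proposition \ref{key}, each interval $(\tau_i,\tau_{i+1}]$
contains some $c_i\in\LCT_{n+1}(I\cup\{1\},J)$. Then $c_1<c_2<\cdots$, contrary to Theorem \ref{lct}.
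\end{proof}

The case that the cone allows us to ignore does occur.

\begin{example}
Let $M_Y\subset Y=\pp^2$ be a curve of degree $7$ whose only singularity is an ordinary point of multiplicity $5$.
Let $X$ be the blow-up of that point and $M$ the strict transform of $M_Y$. The curve $M$ is smooth and has degree $2$
on the ruling of $X$, and $\tau(X,0;M)=1$. For $0\leq x<1/5$, the morphism $X\to Y$ is a $(K_X+xM)$-MMP ending with a
Mori fiber space over a point. We have $K_Y+\frac{3}{7}M_Y\equiv 0$, but this pair is not lc, since
$\lct(Y,0;M_Y)=2/5$. The cone is $\mathbb{A}^3$, and the threshold found on it is
$\min\{2/5,3/7\}=2/5\in[x,1]$.
\end{example}

We turn to the log spectrum conjecture. The reduction below is the one in \cite{DC}, where Hacon is credited for help with
this step. It needs the following case of Theorem 1.1 in \cite{Fujino}: if $(X,\Delta)$ is a projective lc pair of
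dimension $n$ with $K_X+\Delta$ Cartier, and $M$ is an ample Cartier divisor, then $|K_X+\Delta+mM|$ is base point free
for every integer $m>\binom{n+1}{2}$.

\begin{proof}[Proof of Theorem \ref{spectrum}]
Let $(X,\Delta,M)$ be as in the statement. Since $M$ is ample, $K_X+\Delta+tM$ is big for $t>\tau(X,\Delta;M)$, so
$\kappa\epsilon(X,\Delta,M)=-\tau(X,\Delta;M)$. Put $m:=\binom{n+1}{2}+1$ and take a general $G\in|K_X+\Delta+2mM|$.
By Bertini's theorem $\Delta+G$ is reduced with simple normal crossings. Moreover $K_X+\Delta+G\sim 2(K_X+\Delta+mM)$ is
base point free. Hence $(X,\Delta;G)\in\D_n(\{1\},\{1\})$. For $0\leq t\leq 1$ we have
\[
K_X+\Delta+tG\sim_{\rr}(1+t)\bigl(K_X+\Delta+h(t)M\bigr),\qquad h(t):=\frac{2mt}{1+t}.
\]
The function $h$ is an increasing homeomorphism $[0,1]\to[0,m]$ that depends only on $n$, and
$\tau(X,\Delta;M)=h(\tau(X,\Delta;G))$. By Theorem \ref{theo}, the set $S^{ls}_n$ satisfies the DCC.
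So $S^{ls}_n\cap(x,x+\epsilon)$ is empty for small $\epsilon$.
\end{proof}

Letting $x$ vary in Proposition \ref{key} identifies the thresholds exactly.

\begin{corollary}\label{inclusion}
For all subsets $I\subseteq[0,1]$ and $J\subseteq\rr$,
\[
\T_n(I,J)\setminus\{0\}\subseteq\LCT_{n+1}(I\cup\{1\},J).
\]
\end{corollary}

\begin{proof}
A given triple has finitely many coefficients, so we may take $I$ and $J$ finite. Let $\tau>0$ be its threshold. By
Proposition \ref{key} and Theorem \ref{lct}, the set $\LCT_{n+1}(I\cup\{1\},J)\cap[0,\tau]$ is non-empty and has a largest
element $c$. If $c<\tau$, Proposition \ref{key} with $c<x<\tau$ gives a larger one.
\end{proof}

This recovers the rationality statement of \cite{DC}. See also Proposition 8.7 in \cite{DHP}.

\begin{corollary}\label{rational}
If $I$ and $J$ consist of rational numbers, then so does $\T_n(I,J)$.
\end{corollary}

\begin{proof}
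On a log resolution, a log canonical threshold of $\qq$-divisors is computed as the minimum of finitely many rational
numbers. Now apply Corollary \ref{inclusion}.
\end{proof}

\end{document}
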